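\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{A\!\!}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\Pq}{\mathbf P}\newcommand{\Eq}{\mathbf E}
\newcommand{\XX}{\mathbb X}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathbf{Gr}}\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[A Seneta--Heyde theorem for MGWREs]{A Seneta--Heyde theorem for multitype Galton--Watson processes in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a supercritical Galton--Watson process with a general set of types in a stationary ergodic environment. We assume Ligonni\`ere's Doeblin-type conditions on the quenched mean, and no moment of the offspring law beyond the first. We prove that if the population can grow at the Lyapunov rate, then it admits norming constants that depend only on the environment. The normalized size converges in probability to a finite limit, which is positive exactly when that rate is attained, and the types follow the quenched mean. We give a necessary and sufficient condition for such growth in terms of truncated mean operators. With finitely many types, we construct explicit constants for which the convergence is almost sure. With countably many types, we show that almost sure convergence may fail for every choice of constants, even in an i.i.d.\ environment.
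\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\XX$ and $\mathcal E$ be standard Borel spaces, whose elements are called types and environments. Let $\xi=(\xi_n)$ be a stationary ergodic sequence in $\mathcal E$. Without loss of generality we index it by $\ZZ$, and we write $\theta$ for the shift. A population is a finite point measure $z$ on $\XX$, and $\|z\|$ is its mass. For functions, $\|\cdot\|$ is the supremum norm. All $\sigma$-algebras are completed, so that suprema over $\XX$ are measurable.

We are given a measurable family $(\mathcal L_{x,e})$ of laws on the set of populations. Conditionally on $\xi$, each individual of generation $n$ and type $x$ is replaced, independently of the others, by a population $N$ with law $\mathcal L_{x,\xi_n}$. The resulting process $(Z_n)$, with filtration $(\F_n)$, is a multitype Galton--Watson process in random environment (MGWRE). Its quenched law is $\Pq_z$ when $Z_0=z$, and $\Pq_{k,x}$ when it starts at time $k$ from one individual of type $x$. We abbreviate $\Pq_x=\Pq_{0,x}$. The annealed law is $\PP_z$, and $\Ext$ is the extinction event. The quenched mean operators are
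\[
M_nf(x)=\Eq_{n,x}[Z_{n+1}(f)],\qquad M_{k,n}=M_k\cdots M_{n-1},\qquad m_n=M_n\one .
\]

\subsection{Preliminary assumptions}
The following four assumptions are those of \cite{Lig24}. They involve the mean operators only.
\begin{ass}Almost surely, $m_0$ is positive and bounded.\end{ass}
\begin{ass}$\EE[\log^+\|m_0\|]<\infty$.\end{ass}
\begin{ass}There are a probability measure $\nu$ on $\XX$ and numbers $c,c'\in(0,1]$, measurable functions of $(\xi_n)_{n\ge0}$, such that $\EE[-\log(cc')]<\infty$ and, almost surely,
\[
M_0(x,\cdot)\ge c\,m_0(x)\,\nu\quad(x\in\XX),\qquad \nu(M_{1,n}\one)\ge c'\|M_{1,n}\one\|\quad(n\ge1).
\]\end{ass}
\begin{ass}The Lyapunov exponent $\lambda=\lim_n n^{-1}\log\|M_{0,n}\one\|$ is positive.\end{ass}

We use the following result from \cite{Lig23} and \cite[Sections 2 and 3.1]{Lig24}.
\begin{thmA}
Under \textbf{A1}--\textbf{A3}, almost surely, $M_{k,n}\one/\|M_{k,n}\one\|$ converges uniformly as $n\to\infty$ to a positive function $h_k$, and $M_kh_{k+1}=\lambda_kh_k$ for some $\lambda_k>0$. With $\lambda_{k,n}=\lambda_k\cdots\lambda_{n-1}$, both $n^{-1}\log\lambda_{0,n}$ and $n^{-1}\log\|\mu M_{0,n}\|$ tend to $\lambda$, for every finite positive measure $\mu\ne0$.
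\end{thmA}
Hence $W_n=Z_n(h_n)/\lambda_{0,n}$ is a nonnegative quenched martingale. We call
\[
\G=\Big\{\lim_{n\to\infty}n^{-1}\log\|Z_n\|=\lambda\Big\}
\]
the event of full growth.

\subsection{Results}
In a constant environment with finitely many types, the mean gives the true order of the population exactly when an $L\log L$ condition holds \cite{KS66}. When this condition fails, the mean overestimates the population, but other norming constants exist. This is the theorem of Seneta \cite{Sen68} and Heyde \cite{Hey70}. It was extended to finitely many types by Hoppe \cite{Hop76} and to branching diffusions by Hering \cite{Her78}. For one type in a random environment, norming constants were obtained by Tanny \cite{Tan78}. Their existence relies on stationarity, since a process in a varying environment may have several growth rates; see \cite{MS83} and the recent criteria of Iyer \cite{Iye26}.

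For several types in a random environment, the limit theorems we know of all normalize by the quenched mean. Cohn \cite{Coh89} and Biggins, Cohn and Nerman \cite{BCN99} work under moment or uniform integrability conditions. Grama, Liu and Pin \cite{GLP23} prove a Kesten--Stigum theorem for finitely many types. For infinitely many types, Ligonni\`ere \cite{Lig24} shows that $\lim W_n$ is nondegenerate under a uniform condition slightly stronger than $L\log L$, and describes the types under a uniform second moment condition. He leaves open whether a supercritical process survives in general. The recent results of \cite{AD25,BBC25} on infinite type spaces concern a constant environment, and also use the mean.

To our knowledge, no Seneta--Heyde theorem was available for an MGWRE, even with two types. We address three questions:
\begin{itemize}[-]
\item the size and composition of the population under first moments only;
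\item the conditions under which the population survives and grows at rate $\lambda$;
\item the validity of almost sure convergence.
\end{itemize}

\subsubsection{The norming constants}
Fix a reference type $x_0$, and let $\pi_n=\delta_{x_0}M_{0,n}/\|\delta_{x_0}M_{0,n}\|$.

\begin{theorem}[Seneta--Heyde norming]\label{thm:SH}
Assume \textbf{A1}--\textbf{A4}, and that $\PP_z[\G]>0$ for some population $z$. Then for every $z\neq0$ we have $\Pq_z[\G]>0$ almost surely. Define $t_n$ and $C_n$ by
\begin{equation}\label{eq:tn}
\Eq_{x_0}\big[1-e^{-t_nW_n}\big]=\tfrac12\Pq_{x_0}[\G],\qquad C_n=\frac{\|\delta_{x_0}M_{0,n}\|}{h_0(x_0)\,t_n}.
\end{equation}
\begin{enumerate}[i)]
\item The sequence $(t_n)$ is nondecreasing, $\log t_n=o(n)$ almost surely, and $t_{n+1}/t_n\to1$ in probability.
\item For every $z\ne0$ there is a finite random variable $W$ such that $\{W>0\}=\G$ almost surely and, for every bounded measurable $f$,
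\[
\frac{Z_n(f)}{C_n}-W\pi_n(f)\longrightarrow0\quad\text{in $\PP_z$-probability.}
\]
In particular $\|Z_n\|/C_n\to W$ in probability.
\end{enumerate}
\end{theorem}

The proof gives $t_nW_n\to W$. Thus $(t_n)$ is unbounded precisely when the martingale degenerates. No uniform integrability over the types is assumed.

\subsubsection{Survival and extinction}
The hypothesis on $\G$ does not follow from \textbf{A1}--\textbf{A4}. With one type and an i.i.d.\ environment, a supercritical process dies out if $\EE[-\log\Pq[Z_1\neq0]]=\infty$ \cite{SW69}. To characterize this hypothesis, we define for $K\ge1$ the truncated operators
\[
M_n^{[K]}f(x)=\Eq_{n,x}\big[Z_{n+1}(f)\min(1,K/\|Z_{n+1}\|)\big],\qquad
\vartheta_n(K)=\inf_{x}\frac{M_n^{[K]}h_{n+1}(x)}{M_nh_{n+1}(x)} .
\]
The second part of the next theorem uses one more assumption.
\begin{ass}$\EE[-\log\vartheta_0(K)]\to0$ as $K\to\infty$.\end{ass}

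\begin{theorem}[Survival]\label{thm:surv}
Assume \textbf{A1}--\textbf{A4}.
\begin{enumerate}[i)]
\item Fix any $\rho>0$ and any type $x$. The hypothesis of Theorem \ref{thm:SH} holds if and only if, with positive probability,
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\frac1n\log\Big\|\delta_xM_0^{[1]}M_1^{[e^{\rho}]}\cdots M_{n-1}^{[e^{\rho(n-1)}]}\Big\|=\lambda .
\end{equation}
\item Under \textbf{A5} this hypothesis holds, and $\{W=0\}=\Ext$ almost surely.
\end{enumerate}
\end{theorem}

Part i) is in the spirit of the one-type truncation criterion of Coffey and Tanny \cite{CT84}. With one type, \textbf{A5} reduces to the Smith--Wilkinson condition $\EE[-\log\Pq[Z_1\ne0]]<\infty$. In general it is implied by the $L\log L$ assumption of \cite{Lig24}, as we check in Subsection \ref{ss:surv}. Part ii) therefore identifies extinction with $\{W=0\}$ in the setting of that paper. The identity was obtained there for i.i.d.\ environments, under the additional hypothesis that the count of one type is unbounded on survival.

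\subsubsection{Almost sure convergence}
Let $\XX=\{1,\dots,d\}$. Write $N_n^{ij}$ for the number of children of type $j$ of an individual of type $i$ in generation $n$, and $p_n(i,j)=\Pq[N_n^{ij}\ge1]$. We replace \textbf{A1} and \textbf{A3} by Hennion's conditions \cite{Hen97}, together with an entrywise Smith--Wilkinson condition.
\begin{ass}Almost surely $M_0$ has no zero row and no zero column. For some $r$, all entries of $M_{0,r}$ are positive with positive probability. For all $i,j$, $\EE[-\log p_0(i,j);\,p_0(i,j)>0]<\infty$.\end{ass}

Let $\Phi_n^{ij}(t)=\Eq[N_n^{ij}\wedge t]$. Let $\vartheta'_n(K)$ be the minimum of $\Phi_n^{ij}(K)/M_n(i,j)$ over the positive entries of $M_n$. By dominated convergence, $\EE[\log\vartheta'_0(K)]\to0$. Fix $K\geq 1$ with $\lambda+\EE[\log\vartheta_0'(K)]>0$. Let $T_n^{ij}(y)$ be the largest solution $t$ of $t=y\,\Phi_n^{ij}(K\vee t)$, and set
\begin{equation}\label{eq:zeta}
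\zeta_0(j)=1,\qquad \zeta_{n+1}(j)=1\vee\sum_{i}T_n^{ij}(\zeta_n(i)).
\end{equation}

\begin{theorem}[Finitely many types]\label{thm:fin}
Assume \textbf{A2}, \textbf{A4} and \textbf{A6}. Then $n^{-1}\log\zeta_n(j)\to\lambda$ almost surely. For every $z\ne0$ there is a finite random variable $W$ such that, $\PP_z$-almost surely,
\[
\lim_{n\to\infty}\frac{Z_n(j)}{\zeta_n(j)}=W\quad\text{for all }j .
\]
Moreover $\{W=0\}=\Ext$ and $\Pq_z[W>0]>0$ almost surely.
\end{theorem}

This strong form does not extend to infinitely many types, so the mode of convergence in Theorem \ref{thm:SH} cannot be improved to almost sure convergence.

\begin{theorem}\label{thm:cex}
There is an MGWRE with countably many types in an i.i.d.\ environment which satisfies the hypotheses of Theorem \ref{thm:SH}, with $m_0$, $c$ and $c'$ constant, and has the following property. For every positive $\xi$-measurable sequence $(C_n)$, almost surely on $\G$, the ratio $\|Z_n\|/C_n$ has no limit in $(0,\infty)$.
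\end{theorem}

\subsection{Structure of the paper}
As in \cite{Hey70}, we work with the martingales given by Laplace transforms. The main difficulty is that a finite population only experiences a truncated mean, and the truncated operators need not satisfy any Doeblin condition. Section \ref{s:prel} gives an inequality that overcomes this by using the Doeblin condition of the full mean only.

Theorem \ref{thm:SH} is proved in Subsections \ref{ss:lap} to \ref{ss:types}. To show that the limit is finite, we compare norming constants attached to different starting times, by a stationarity argument inspired by Dekking and Host \cite{DH91}. Theorem \ref{thm:surv} is proved in Subsection \ref{ss:surv}. Theorem \ref{thm:fin} is proved in Subsection \ref{ss:fin}, which relies only on the Appendix. Section \ref{s:ex} treats two examples, the second of which proves Theorem \ref{thm:cex}.

\section{Preliminaries: subsolutions of the mean equation}\label{s:prel}
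We assume \textbf{A1}--\textbf{A4} until the end of Subsection \ref{ss:surv}. Put
\[
\gamma_n=\tfrac12(cc')(\theta^n\xi),\qquad \eta_{j,k}=\prod_{i=j}^{k-1}(1-\gamma_i),\qquad \kappa=-\tfrac12\EE[\log(1-\gamma_0)]>0 .
\]
Set $\lambda_{0,k}=1/\lambda_{k,0}$ for $k<0$, and $H_k=h_k/\lambda_{0,k}$. Then $M_kH_{k+1}=H_k$ and $W_k=Z_k(H_k)$. Since $\lambda_0\le\|m_0\|$, Theorem A shows that $\log\lambda_0$ is integrable with mean $\lambda$.

A \emph{gauge} is a nondecreasing function $g\ge0$ on $\ZZ_+$ with $g(k)=o(k)$. We say that $\xi$ is \emph{$g$-regular} if the quantities $|\log\lambda_{0,k}-\lambda k|$, $|\log\eta_{0,k}+2\kappa k|$ and $|\log\gamma_k|$ are at most $g(k)$ for all $k\geq0$. Almost every $\xi$ is regular for some gauge. By Egorov's theorem, if a sequence of real random variables is $o(k)$ with positive probability, then with positive probability its modulus is bounded by a deterministic gauge. To each gauge $g$ we associate the gauge
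\[
g^*(k)=\log2+\sup_{j\ge k}\big(7g(j)-\kappa(j-k)\big).
\]

\begin{lem}\label{lem:basic}
Almost surely, for all $j\le k$ and all $f$ with $f/H_k$ bounded,
\begin{equation}\label{eq:basic}
\gamma_km_k\le\lambda_kh_k\le m_k,\qquad \osc(M_{j,k}f/H_j)\le\eta_{j,k}\osc(f/H_k),
\end{equation}
where $\osc=\sup-\inf$. Moreover $\limsup n^{-1}\log\|Z_n\|\le\lambda$, and $\G=\{\log W_n=o(n)\}$ almost surely.
\end{lem}
\begin{proof}
By \textbf{A3}, $\nu(h_1)\ge c'$, so $cc'm_0\le M_0h_1\le m_0$. The Markov kernel $M_0(x,dy)h_1(y)/(\lambda_0h_0(x))$ dominates the measure $c\,h_1(y)\nu(dy)$, whose mass is at least $\gamma_0$. This gives \eqref{eq:basic}. By Markov's inequality and the Borel--Cantelli lemma, $\|Z_{n+1}\|\le n^2Z_n(m_n)$ for large $n$. Hence
\[
W_{n+1}\le\|Z_{n+1}\|/\lambda_{0,n+1}\le n^2W_n/\gamma_n
\]
for large $n$. Since $(W_n)$ is almost surely bounded, the last two claims follow.
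\end{proof}

The next lemma pairs a backward subsolution with a forward one.

\begin{lem}\label{lem:key}
Let $A>0$. For $0\le k\le n$, let $u_k\ge0$ be functions and $\mu_k$ be positive measures such that
\[
u_k\le M_ku_{k+1},\quad \mu_{k+1}\le\mu_kM_k\quad(k<n),\qquad \mu_k(u_k)\le A .
\]
Suppose that $b_k=\|u_k/H_k\|\in(0,\infty)$. Put $w_k=\mu_k(H_k)$ and $e_k=b_kH_k-u_k\ge0$. Then $(b_k)$ is nondecreasing, $(w_k)$ is nonincreasing, and the following hold.
\begin{enumerate}[i)]
\item $\mu_k(e_k)\le(b_k-b_j+b_k\eta_{j,k})\,w_j$ for $j\le k$.
\item $b_{k+1}w_{k+1}\le A+(1-\gamma_k)(b_{k+1}/b_k)^3\,b_kw_k$.
\item If $\xi$ is $g$-regular and $|\log w_k|\le g(k)$ for all $k\le n$, then
\[
b_k\le\max\big(Ae^{g^*(k)},\ e^{5g(n)-\kappa(n-k)}b_n\big).
\]
In particular, $b_k\le Ae^{g^*(k)}$ if $b_n\le Ae^{2g(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
The monotonicity follows from $M_kH_{k+1}=H_k$. The function $M_{j,k}e_k/H_j$ is at most $b_k-u_j/H_j$, so its infimum is at most $b_k-b_j$. By \eqref{eq:basic} its oscillation is at most $b_k\eta_{j,k}$. Integrating $M_{j,k}e_k$ against $\mu_j$ gives i).

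Write $\beta=b_{k+1}/b_k\geq1$ and $\gamma=\gamma_k\le1/2$. Since $b_{k+1}w_{k+1}\le A+\mu_{k+1}(e_{k+1})$, part i) yields
\begin{equation}\label{eq:rec}
b_{k+1}w_{k+1}\le A+\big((2-\gamma)\beta-1\big)b_kw_k .
\end{equation}
By convexity $(2-\gamma)\beta-1\le(1-\gamma)\beta^3$, which proves ii).

For iii), let $\omega=w_{k+1}/w_k\in(0,1]$. We rewrite \eqref{eq:rec} as $b_kw_k\le A+\beta(2-\gamma-\omega)b_kw_k$. We have $2-\gamma-\omega\le(1-\gamma)\omega^{-2}$. Thus if $b_kw_k\ge2A/\gamma_k$, then
\[
\frac{\beta}{\omega^{2}}\ge\frac{1-\gamma/2}{1-\gamma}\ge(1-\gamma)^{-1/2}.
\]
Let $j$ be the first index in $[k,n)$ with $b_jw_j<2A/\gamma_j$, and let $j=n$ if there is none. Iterating the last display gives
\[
\frac{b_k}{w_k^2}\le\eta_{k,j}^{1/2}\,\frac{b_j}{w_j^2},\qquad\text{hence}\qquad b_k\le e^{5g(j)-\kappa(j-k)}b_j .
\]
If $j<n$, then $b_j\le2Ae^{2g(j)}$, and iii) follows.
\end{proof}

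\section{Proofs}
\subsection{Laplace transforms}\label{ss:lap}
In this subsection and the next two, we assume that $\PP_z[\G]>0$ for some $z$. For $k\le n$ in $\ZZ$ and $s>0$, define
\[
u^s_{k,n}(x)=1-\Eq_{k,x}\big[e^{-sW_n}\big],\qquad b_{k,n}(s)=\|u^s_{k,n}/H_k\| .
\]
The branching property gives $u^s_{k,n}\le M_ku^s_{k+1,n}$, so $0<b_{k,n}(s)\le b_{k+1,n}(s)\le s$. Jensen's inequality gives $b_{k,n+1}(s)\le b_{k,n}(s)$. By concavity, $b_{k,n}(s)$ is nondecreasing in $s$ and $b_{k,n}(s)/s$ is nonincreasing. In particular $b_{k,n}$ is continuous. Under the shift,
\begin{equation}\label{eq:shift}
b_{k,n}(s)(\xi)=\lambda_{0,l}\;b_{k-l,n-l}(s/\lambda_{0,l})(\theta^l\xi).
\end{equation}

When $s$ and $n$ are fixed we write $u_k$ and $b_k$. The process
\[
\Pi_k=\Eq_z[e^{-sW_n}\mid\F_k]=\prod_{x\in Z_k}(1-u_k(x)),\qquad 0\le k\le n,
\]
is a martingale, and $\Pi_k\le e^{-Z_k(u_k)}$. Given $A>0$, let $\tau$ be the first $k\in[0,n]$ with $Z_k(u_k)>A$, and let $\tau=\infty$ if there is none. Then Lemma \ref{lem:key} applies with
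\[
\mu_k=\Eq_z[Z_k;\tau>k],\qquad w_k=\Eq_z[W_k;\tau>k]\le\|z\| .
\]
By optional stopping,
\begin{equation}\label{eq:tau}
\Eq_z[\Pi_k;\tau\le k]\le e^{-A}.
\end{equation}

\begin{lem}\label{lem:B}
There are $a>0$, a deterministic gauge $\varphi$, an integer $L_0$ and a set $B$ of environments with $\PP[B]>0$, with the following properties. Let $\B=\{l\in\ZZ:\theta^l\xi\in B\}$. For $l\in\B$ and $n\ge l$, the equation $b_{l,n}(s)=a\lambda_{0,l}$ has a largest solution $s_n^l$, which is nondecreasing in $n$. We have
\begin{equation}\label{eq:B}
s_n^l\le a\lambda_{0,l}e^{\varphi(n-l)},\qquad b_{k,n}(s)\le e^{\varphi(k-l)}b_{l,n}(s)\quad(l\le k\le n,\ s\le s_n^l).
\end{equation}
Finally, $s_n^l\le s_n^{l'}$ whenever $l,l'\in\B$ and $l+L_0\le l'\le n$.
\end{lem}
\begin{proof}
Let $\PP_z[\G]>0$. By Lemma \ref{lem:basic} and Egorov's theorem, there are a deterministic gauge $g$ and $p>0$ such that the following set $B$ has positive probability: $\xi\in B$ if $\xi$ is $g$-regular and
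\[
\Pq_z\big[W_k\ge e^{-g(k)}\text{ for all }k\ge0\big]\ge p .
\]
Put $a=p/(4\|z\|)$. By \eqref{eq:shift} it is enough to treat $l=0$ and $\xi\in B$.

We have $1-\Eq_z[e^{-sW_n}]\le z(u_0)\le\|z\|\,b_{0,n}(s)$. For $s=e^{g(n)}$ the left side exceeds $p/4$. So $s^0_n$ exists and $s_n^0\le e^{g(n)}$. It is nondecreasing in $n$ because $b_{0,n+1}\le b_{0,n}$.

Now let $s\le s_n^0$, and choose $A=b_{0,n}(s)/a\le1$. By concavity, $1-\Pi_k^{1/A}$ is a nonnegative supermartingale. Its initial value is at most $z(u_0)/A\le p/4$, and on $\{\tau\le n\}$ its value at time $\tau$ is at least $1-e^{-1}$. Hence $\Pq_z[\tau\le n]\le p/2$, and $w_k\ge\frac p2e^{-g(k)}$. Since $s/b_{0,n}(s)$ is nondecreasing, we also have $b_n\le s\le As_n^0\le Ae^{g(n)}$. Lemma \ref{lem:key}\,iii), with the gauge $g_1=g+\log(2\|z\|/p)$, gives $b_k\le Ae^{g_1^*(k)}$. This proves \eqref{eq:B} with $\varphi=g_1^*-\log a$.

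Choose $L_0\ge1$ such that $\varphi(i)+g(i)\le\lambda i$ for $i\ge L_0$. Then $b_{l',n}(s_n^l)\le a\lambda_{0,l}e^{\varphi(l'-l)}\le a\lambda_{0,l'}$, which is the last claim.
\end{proof}

By ergodicity, $\B$ has positive density in both directions. Let $l(j)$ be the largest element of $\B$ that is at most $j$, and put $l_0=l(0)$. The next lemma shows that small solutions are nearly harmonic, uniformly in the horizon $n$.

\begin{lem}\label{lem:flat}
For almost every $\xi$, every $L\ge0$ and every $x\in\XX$, as $\alpha\to0$,
\[
\frac{b_{L,n}(s)}{b_{0,n}(s)}\to1\qquad\text{and}\qquad\frac{u^s_{0,n}(x)}{b_{0,n}(s)H_0(x)}\to1,
\]
uniformly over all $n\ge L$ and $s>0$ such that $b_{0,n}(s)\le\alpha$.
\end{lem}
\begin{proof}
Since $u_0(x)/H_0(x)\le b_0\le b_L$, it suffices to show that $b_L\le u_0(x)/H_0(x)+o(b_0)$. Take $\alpha\le a\lambda_{0,l_0}$. Then $s\le s_n^{l_0}$, and \eqref{eq:B} gives $b_k\le e^{\varphi(k-l_0)}b_0$ and $s\le e^{\varphi(n-l_0)}b_0$.

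Fix $K>L$. For the finitely many $n<K$, we have $s=O(b_0)$, $b_L\le s$ and $u_0(x)=sH_0(x)+o(s)$, which is enough.

Let $n\ge K$. The function $M_{L,K}u_K/H_L$ has supremum at least $b_L$ and oscillation at most $b_K\eta_{L,K}$. The number $M_{0,K}u_K(x)/H_0(x)$ is an average of its values. Therefore
\[
b_L\le\frac{M_{0,K}u_K(x)}{H_0(x)}+e^{\varphi(K-l_0)}\eta_{L,K}\,b_0 .
\]
With the increasing function $\psi(t)=t-1+e^{-t}$,
\[
M_{0,K}u_K(x)-u_0(x)=\Eq_x[Z_K(u_K)-1+\Pi_K]\le\Eq_x[\psi(b_KW_K)].
\]
By dominated convergence this is $o(b_K)=o(b_0)$. Finally, $e^{\varphi(K-l_0)}\eta_{L,K}\to0$ as $K\to\infty$.
\end{proof}

We will use the following consequence of stationarity. Suppose that $F(\xi,\alpha)$ decreases to $0$ almost surely as $\alpha\downarrow0$, and that $\alpha_k\to0$ in probability. Then
\begin{equation}\label{eq:princ}
F(\theta^k\xi,\alpha_k)\to0\quad\text{in probability.}
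\end{equation}
From now on put $s_n=s_n^{l_0}$ and $b_{k,n}=b_{k,n}(s_n)$. By \eqref{eq:B}, for $0\le k\le n$,
\begin{equation}\label{eq:bk}
a\lambda_{0,l_0}\le b_{k,n}\le a\lambda_{0,l_0}e^{\varphi(k-l_0)}=:\alpha_k\lambda_{0,k},
\end{equation}
and $\alpha_k\to0$ almost surely.

\begin{lem}\label{lem:approx}
For every $L$ and every $z$, as $k\to\infty$, in probability with respect to $\xi$,
\[
\beta_{k,L}:=\sup_{n\ge k}\frac{b_{k,n}}{b_{k-L,n}}\to1,\qquad
\Delta_k(z):=\sup_{n\ge k}\Eq_z\Big|\Eq_z[e^{-s_nW_n}\mid\F_k]-e^{-b_{k,n}W_k}\Big|\to0 .
\]
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem:flat} applied to $\theta^{k-L}\xi$, together with \eqref{eq:shift}, \eqref{eq:princ} and \eqref{eq:bk}.

For the second, fix $A>0$ and take $s=s_n$. Since $\|u_k\|\le\alpha_k$, when $\alpha_k<1$ we have
\[
0\le e^{-Z_k(u_k)}-\Pi_k\le\sup_{t\ge0}\big(e^{-t}-e^{-t/(1-\alpha_k)}\big)\le\alpha_k .
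\]
Also $b_kW_k=Z_k(u_k)+Z_k(e_k)$. We use \eqref{eq:tau} on $\{\tau\le k\}$ and Lemma \ref{lem:key}\,i) on $\{\tau>k\}$, and obtain
\begin{equation}\label{eq:Delta}
\Eq_z\big|\Pi_k-e^{-b_kW_k}\big|\le\alpha_k+e^{-A}+\big(\beta_{k,L}-1+\beta_{k,L}\eta_{k-L,k}\big)\,b_{k-L}w_{k-L}.
\end{equation}

It remains to bound $b_kw_k$. Choose $j_0\in\B$ with $j_0\ge\max(0,l_0+L_0)$. For $j_0\le j\le k$, Lemma \ref{lem:B} gives $s_n\le s_n^{l(j)}$, hence $b_k/b_j\le b_k/b_{l(j)}\le e^{\varphi(k-l(j))}$. Iterating Lemma \ref{lem:key}\,ii) from time $j_0$ yields
\[
b_kw_k\le AV_k+\eta_{j_0,k}\frac{b_k^3}{b_{j_0}^2}\|z\|,\qquad V_k=\sum_{j=-\infty}^{k}\eta_{j,k}\,e^{3\varphi(k-l(j))}.
\]
By \eqref{eq:bk}, the second term tends to $0$ almost surely, uniformly in $n$. The sequence $(V_k)$ is stationary. It is finite because, as $j\to-\infty$, $\eta_{j,k}$ decays exponentially and $l(j)\sim j$.

The variable $\eta_{k-L,k}V_{k-L}$ has the law of $\eta_{0,L}V_0$, which tends to $0$ as $L\to\infty$. We conclude by letting $k$, then $L$, then $A$ tend to infinity in \eqref{eq:Delta}.
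\end{proof}

\subsection{Construction of the limit}\label{ss:lim}
At this point the limit of $b_{k,n}W_k$ could still take only the values $0$ and $\infty$. The next lemma excludes this.

\begin{lem}\label{lem:DH}
For almost every $\xi$ there is an infinite set of integers $n$ along which $s_n^l/s_n^{l'}$ is bounded, for every pair $l,l'\in\B$.
\end{lem}
\begin{proof}
Fix $J\ge L_0$. For $\xi\in B$, let $R$ be the $J$-th positive element of $\B$. The map $T=\theta^R$ preserves $\PP[\,\cdot\mid B]$. By Kac's formula, $\log\lambda_{0,R}$ is integrable under this law. Put $F=\log s_n^0$. Lemma \ref{lem:B} gives $s^R_{n+R}\ge s^0_{n+R}\ge s_n^0$. Together with \eqref{eq:shift}, this yields
\[
0\le\log\frac{s^R_{n+R}}{s_n^0}=F\circ T-F+\log\lambda_{0,R}.
\]
Let $F_K$ be $F$ truncated to $[-K,K]$. Then $F_K\circ T-F_K$ has mean zero and is at least $-|\log\lambda_{0,R}|$. By Fatou's lemma,
\[
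\EE\Big[\log\frac{s^R_{n+R}}{s_n^0}\,\Big|\,B\Big]\le\EE\big[\,|\log\lambda_{0,R}|\;\big|\,B\big].
\]
This bound does not depend on $n$. For $n\ge R$ we have $1\le s_n^R/s_n^0\le s^R_{n+R}/s_n^0$, so these ratios are tight.

Any two elements of $\B$ can be compared in this way with a third one far to their right. By stationarity, for each $l,l'\in\ZZ$, the variables $\one_{\{l,l'\in\B\}}\log(s_n^l/s_n^{l'})$, $n\ge l\vee l'$, are therefore tight. Given $\eps>0$, choose constants $K_{l,l'}$ such that, for each $n$, all these variables are bounded by their constants with probability at least $1-\eps$. With probability at least $1-\eps$, this happens for infinitely many $n$.
\end{proof}

Fix $\xi$ outside a null set. By \eqref{eq:bk} and a diagonal argument, we may thin the set given by Lemma \ref{lem:DH} so that $b_{k,n}$ converges along it, for each $k\ge0$. From now on $b_k$ denotes this limit. It is positive, it satisfies $\log b_k=o(k)$, and it does not depend on the initial population.

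Given $z\ne0$, pass to a further subsequence along which $e^{-s_nW_n}$ converges weakly in $L^2(\Pq_z)$. Write the limit as $Y=e^{-\widetilde W}$, with $\widetilde W\in[0,\infty]$. Conditional expectations preserve weak limits, and $1-\Pi_k\le b_{k,n}W_k$. Hence
\begin{equation}\label{eq:Y}
\Eq_z\big|\Eq_z[Y\mid\F_k]-e^{-b_kW_k}\big|\le\Delta_k(z),\qquad 1-\Eq_z[Y\mid\F_k]\le b_kW_k .
\end{equation}
Moreover $\Eq_z[Y\mid\F_k]\to Y$ almost surely. These choices need not be measurable in $\xi$; we return to this point below.

\begin{lem}\label{lem:W}
$\Pq_z$-almost surely, $\widetilde W<\infty$ and $\{\widetilde W>0\}=\G$. Moreover $\Pq_z[\G]>0$.
\end{lem}
\begin{proof}
All limits in $n$ are taken along the chosen subsequence.

\emph{Finiteness.} For negative $l\in\B$, \eqref{eq:B} gives
\begin{equation}\label{eq:small}
a\lambda_{0,l}\le b_{0,n}(s_n^l)\le a\lambda_{0,l}e^{\varphi(-l)}.
\end{equation}
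The right side tends to $0$ as $l\to-\infty$. Thus $1-\Eq_z[e^{-s_n^lW_n}]$ is small for such $l$, uniformly in $n$. Since $s_n/s_n^l$ is bounded, the variables $s_nW_n$ are tight. On $\{Y=0\}$, weak convergence forces $e^{-s_nW_n}\to0$ in probability. So this event is null.

\emph{Nondegeneracy.} Let $x$ be a type present in $z$. By \eqref{eq:small} and Lemma \ref{lem:flat}, there is $l\in\B$ with $l\le l_0-L_0$ such that $u_{0,n}^{s^l_n}(x)\ge a\lambda_{0,l}H_0(x)/2$ for all $n$. Since $s_n^l\le s_n$, we get $\Eq_z[1-Y]>0$.

\emph{Positivity implies full growth.} By \eqref{eq:Y}, $\liminf b_kW_k\ge1-Y$. Lemma \ref{lem:basic} then gives $\{\widetilde W>0\}\subset\G$. In particular $\Pq_z[\G]>0$.

\emph{Full growth implies positivity.} Suppose that $\Pq_z[\G,\,Y=1]>0$. Then for some gauge $g$, the event
\[
\Gamma=\{Y=1,\ W_k\ge e^{-g(k)}\text{ for all }k\}
\]
has probability $3p>0$. Choose $A$ with $e^{1-A}\le p$.

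Fix a positive $l\in\B$ and take $s=s_n^l$. On $\Gamma$, weak convergence gives $s_nW_n\to0$ in probability, and hence $s_n^lW_n\to0$. By \eqref{eq:tau}, $\Pq_z[\tau\le n,\ s_n^lW_n\le1]\le e^{1-A}$. So for large $n$ we have $\Pq_z[\Gamma,\tau>n]\ge p$, and $w_k\ge pe^{-g(k)}$ for all $k\le n$.

We apply Lemma \ref{lem:key}\,iii) with a gauge $g_1$ that depends only on $\xi$, $g$, $p$ and $z$. It gives
\[
a\lambda_{0,l}=b_{l,n}(s_n^l)\le\max\big(Ae^{g_1^*(l)},\ e^{5g_1(n)-\kappa(n-l)}s_n^l\big).
\]
By \eqref{eq:B}, the second term vanishes as $n\to\infty$. Thus $a\lambda_{0,l}\le Ae^{g_1^*(l)}$ for all positive $l\in\B$. This contradicts $\lambda>0$.
\end{proof}

We now pass to the constants \eqref{eq:tn}. They are well defined and measurable, because $\Pq_{x_0}[W_n>0]\ge\Pq_{x_0}[\G]>0$. They are nondecreasing by Jensen's inequality. On $\G$ we have $e^{\eps n}W_n\to\infty$, so $t_n\le e^{\eps n}$ for large $n$, for every $\eps>0$. By Lemma \ref{lem:W}, there is a unique $t^*\in(0,\infty)$ with $\Eq_{x_0}[1-e^{-t^*\widetilde W}]=\frac12\Pq_{x_0}[\G]$.

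By Lemma \ref{lem:approx}, every deterministic sequence of indices $k\to\infty$ has a subsequence along which, almost surely,
\[
\Delta_k(z)+\Delta_k(\delta_{x_0})+\Delta_{k-1}(\delta_{x_0})+(\beta_{k,1}-1)\to0 .
\]
Along it, for almost every $\xi$, \eqref{eq:Y} gives $b_kW_k\to\widetilde W$ in probability under $\Pq_z$ and under $\Pq_{x_0}$. Therefore $t_k/b_k\to t^*$, and likewise $t_{k-1}/b_{k-1}\to t^*$. It follows that $t_k/t_{k-1}\to1$, and that $t_kW_k\to t^*\widetilde W$ in $\Pq_z$-probability.

This limit does not depend on the sequence of indices. Hence the measurable sequence $(t_kW_k)$ is Cauchy in $\PP_z$-probability. Its limit $W$ equals $t^*\widetilde W$ $\Pq_z$-almost surely, for almost every $\xi$. We have proved part i) of Theorem \ref{thm:SH}, and
\begin{equation}\label{eq:tW}
t_kW_k\to W\ \text{ in $\PP_z$-probability},\qquad W<\infty,\qquad\{W>0\}=\G .
\end{equation}

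\subsection{The type distribution}\label{ss:types}
Let $\|f\|\le1$. Put $\bar\pi_k=\delta_{x_0}M_{0,k}/h_0(x_0)$, so that $\bar\pi_k(H_k)=1$ and $C_k=\|\bar\pi_k\|/t_k$. By \eqref{eq:basic}, $1\le\|\bar\pi_k\|/\lambda_{0,k}\le1/\gamma_{k-1}$. Put $\eps_k=t_k/\lambda_{0,k}$, which tends to $0$. To finish the proof of Theorem \ref{thm:SH}, it suffices to show that
\begin{equation}\label{eq:goal}
\eps_kZ_k(f)-W\bar\pi_k(f)/\lambda_{0,k}\to0\quad\text{in probability.}
\end{equation}
Fix $L\ge1$, and let $j=k-L$ and $i=k-2L$. By \eqref{eq:tW} and part i), both $t_kW_j$ and $t_kW_i$ converge to $W$. Call a quantity \emph{negligible} if it tends to $0$ in probability when $k\to\infty$ and then $L\to\infty$.

Given $\F_j$, the mean of $\eps_kZ_k(f)$ is $\eps_kZ_j(M_{j,k}f)$. We have $|M_{k-1}f|\le\lambda_{0,k}H_{k-1}/\gamma_{k-1}$, and $\bar\pi_k(f)$ is an average of the values of $M_{j,k}f/H_j$. So \eqref{eq:basic} gives
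\[
\big|\eps_kZ_j(M_{j,k}f)-t_kW_j\,\bar\pi_k(f)/\lambda_{0,k}\big|\le2t_kW_j\,\eta_{j,k-1}/\gamma_{k-1}.
\]
By stationarity, the right side is negligible.

To control the fluctuations, let $\chi(x)=\Eq_{j,x}\big[\eps_k\|Z_k\|\wedge(\eps_k\|Z_k\|)^2\big]$. Given $\F_j$, the variable $\eps_kZ_k(f)$ is a sum of independent terms, one for each individual of generation $j$. We split each term according to whether this individual has at most $1/\eps_k$ descendants at time $k$. We bound the first part in $L^2$ and the second in $L^1$, and get
\[
\Eq_z\big[\,|\eps_kZ_k(f)-\eps_kZ_j(M_{j,k}f)|\ \big|\ \F_j\big]\le Z_j(\chi)^{1/2}+2Z_j(\chi).
\]
Since $0\le\chi\le t_kH_j/\gamma_{k-1}$, another use of \eqref{eq:basic} gives
\[
\Eq_z[Z_j(\chi)\mid\F_i]\le t_kW_i\left(\frac{M_{i,j}\chi(x_0)}{\eps_k\,\lambda_{i,k}\,h_i(x_0)}+\frac{\eta_{i,j}}{\gamma_{k-1}}\right).
\]
The first fraction has the form $F(\theta^i\xi,\eps_k)$, where $F(\xi,\eps)\downarrow0$ as $\eps\downarrow0$ by dominated convergence. It tends to $0$ by \eqref{eq:princ}. The second fraction is negligible. Hence $Z_j(\chi)$ is negligible, and \eqref{eq:goal} follows. \qed

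\subsection{Survival and extinction}\label{ss:surv}
We prove Theorem \ref{thm:surv}. Consider levels $K_k\ge1$, the operators $\widehat M_k=M_k^{[K_k]}$, and the measures $\mu_k=\delta_x\widehat M_{0,k}/H_0(x)$. Put $w_k=\mu_k(H_k)\in(0,1]$. By \eqref{eq:basic},
\[
w_{k+1}\le\|\mu_{k+1}\|/\lambda_{0,k+1}\le w_k/\gamma_k .
\]
So for $K_k=e^{\rho k}$, property \eqref{eq:crit} means that $\log w_k=o(k)$. For $K\le K'$ we have $M_k^{[K]}\le M_k^{[K']}\le(K'/K)M_k^{[K]}$. Hence the property $\log w_k=o(k)$ is preserved when we raise the levels, or change finitely many of them. Let $(\mathrm T_\rho)$ be the statement that \eqref{eq:crit} has positive probability. Part i) follows from the next three steps.

\smallskip\noindent\emph{Step 1: the hypothesis of Theorem \ref{thm:SH} implies $(\mathrm T_{\lambda+2})$.}
By that theorem, $\Pq_x[\G]>0$. By Lemma \ref{lem:basic}, there is $A=A(\xi)\geq 1$ such that, with positive $\Pq_x$-probability, $\G$ holds and no individual of any generation $k$ has more than $K_k=Ae^{(\lambda+1)k}$ children. The mean of $\|Z_n\|$ on this event is at most $\|\delta_x\widehat M_{0,n}\|$. Thus $\log w_n=o(n)$ for these levels, and hence for the levels $e^{(\lambda+2)k}$.

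\smallskip\noindent\emph{Step 2: $(\mathrm T_\rho)$ implies $(\mathrm T_{2\rho'})$ for every $\rho'>0$.}
Choose a gauge $g$ and a set $B'$ of positive probability, made of $g$-regular environments for which $w_k\ge e^{-g(k)}$ for all $k$, with the levels $e^{\rho k}$. Take $\eps>0$ with $\rho((1+\eps)^2-1)<\rho'$. By the ergodic theorem, there are times $l_i\to\infty$ with $\theta^{l_i}\xi\in B'$ and $l_{i+1}/l_i\to1+\eps$. Put $g_i=g^*(l_{i+2}-l_i)=o(l_i)$. Choose $i_0$ such that, for $i\ge i_0$,
\[
\rho(l_{i+2}-l_i)\le\rho'l_i\qquad\text{and}\qquad g_i+g_{i+1}<\kappa(l_{i+2}-l_{i+1}).
\]

Now use the levels $K_k=e^{\rho'k}$. For a large $n$, define
\[
u_k=\widehat M_{k,n}H_n,\qquad b_k=\|u_k/H_k\|\le1,\qquad A_i=u_{l_i}(x)/H_{l_i}(x)\le b_{l_i}.
\]
For $l_i\le k\le l_{i+2}\wedge n$, the measure $\delta_x\widehat M_{l_i,k}/H_{l_i}(x)$ gives $u_k$ the integral $A_i$. It gives $H_k$ an integral in $[e^{-g(k-l_i)},1]$, because $K_k\ge e^{\rho(k-l_i)}$ on this interval.

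Let $I$ satisfy $l_{I+1}\le n<l_{I+2}$. We claim that
\[
b_{l_{i+1}}\le e^{g_i}A_i\qquad(i_0\le i\le I).
\]
For $i=I$, this holds because $A_I\ge e^{-g_I}$. For $i<I$, Lemma \ref{lem:key}\,iii) on $[l_i,l_{i+2}]$ gives
\[
b_{l_{i+1}}\le\max\big(e^{g_i}A_i,\ e^{g_i-\kappa(l_{i+2}-l_{i+1})}b_{l_{i+2}}\big).
\]
If the claim holds for $i+1$, then $b_{l_{i+2}}\le e^{g_{i+1}}b_{l_{i+1}}$. The second term is then smaller than $b_{l_{i+1}}$, so the claim holds for $i$.

It follows that $A_i\ge e^{-g_i}A_{i+1}$ for $i_0\le i<I$. Therefore $A_{i_0}\ge\exp(-\sum_{i\le I}g_i)=e^{-o(n)}$. Some deterministic $l$ equals $l_{i_0}$ with positive probability. Shifting by $l$, we obtain $\log w_k=o(k)$ with positive probability for the levels $e^{\rho'(l+k)}$, and hence for the levels $e^{2\rho'k}$.

\smallskip\noindent\emph{Step 3: $(\mathrm T_{\lambda/2})$ implies $\PP_x[\G]>0$.}
Let $K_k=e^{\lambda k/2}$. Suppose that $\xi$ is $g$-regular and that $w_k\ge e^{-g(k)}$ for all $k$. We show that
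\begin{equation}\label{eq:lower}
\Pq_x[\G]\ge c_0\,h_0(x),
\end{equation}
where $c_0>0$ depends only on $g$ and $\lambda$.

In each family $N$ produced by generation $k$, keep every child independently with probability $\min(1,K_k/\|N\|)$. This defines a subprocess $\widehat Z$ with mean operators $\widehat M_k$. For $u\ge0$, a thinned family $\widehat N$ satisfies $\Eq[\widehat N(u)^2]\le(K_k+1)\|u\|\,\widehat M_ku$.

Fix $n$ and let $u_k=\widehat M_{k,n}H_n/w_n$. Then $\mu_k(u_k)=1$ and $b_n=1/w_n\le e^{g(n)}$. Lemma \ref{lem:key}\,iii) gives $b_k\le e^{g^*(k)}$. The martingale $X_k=\widehat Z_k(u_k)$ starts at $h=h_0(x)\le1$, and
\[
\operatorname{Var}(X_n)\le h\sum_{k\ge0}(K_k+1)\,e^{g^*(k+1)+g(k+1)-\lambda(k+1)}=:Ch,\qquad C<\infty .
\]
Let $\sigma$ be the first time at which $X_k<h/2$. Optional stopping gives $\Eq_x[X_n;\sigma>n]\ge h/2$. By the Cauchy--Schwarz inequality, $\Pq_x[\sigma>n]\ge h/(4+4C)$. On this event, $W_k\ge X_k/b_k\ge\frac h2e^{-g^*(k)}$ for all $k\le n$. Letting $n\to\infty$ and using Lemma \ref{lem:basic} proves \eqref{eq:lower}.

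\smallskip\noindent\emph{Proof of ii).}
For every $x$ we have $w_k\ge\prod_{i<k}\vartheta_i(e^{\lambda i/2})$. By \textbf{A5} and the ergodic theorem, this product is $e^{-o(k)}$ almost surely. So \eqref{eq:lower} holds for all $x$ at once, with a constant $c_0(\xi)>0$.

By ergodicity, there are $\eps>0$ and infinitely many times $k$ at which $\Pq_{k,x}[\G]\ge\eps h_k(x)$ for all $x$, and $m_k\le h_k/\eps$. The whole population has full growth as soon as the descendants of one individual do. Thus, at these times,
\[
\Pq_z[\G\mid\F_k]\ge1-e^{-\eps Z_k(h_k)},\qquad\Pq_z[\Ext^c\mid\F_k]\le Z_k(m_k)\le Z_k(h_k)/\eps .
\]
We use L\'evy's zero-one law twice. Outside $\G$, the first bound forces $Z_k(h_k)\to0$ along these times. The second bound then shows that $\Ext$ occurs. \qed

\smallskip
We finally check that \textbf{A5} follows from the $L\log L$ assumption of \cite{Lig24}. Let $\Eq_x^*$ refer to the law of $Z_1$ under $\Pq_x$, biased by $Z_1(h_1)$. That assumption makes $\sup_x\Eq^*_x[\log^+Z_1(h_1)]$ integrable. By Jensen's inequality and \eqref{eq:basic}, $\Eq_x^*[\log(\|Z_1\|/Z_1(h_1))]\le-\log\gamma_0$. So $U=\sup_x\Eq_x^*[\log\|Z_1\|]$ is integrable. Since $\vartheta_0(K)=\inf_x\Eq_x^*[\min(1,K/\|Z_1\|)]$, we have $\vartheta_0(K)\ge\max(e^{-U},1-U/\log K)$. Dominated convergence gives \textbf{A5}.

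\subsection{Finitely many types}\label{ss:fin}
We prove Theorem \ref{thm:fin}. Sums over $(i,j)$ are restricted to the positive entries of $M_n$, and we drop the indices $i,j$ when no confusion can arise. For $t\ge1$ we have $p_n\le\Phi_n(t)\le M_n$, and $\log(M_n/p_n)$ is integrable. Both $T_n(y)$ and $T_n(y)/y=\Phi_n(K\vee T_n(y))$ are nondecreasing in $y$.

For $l\in\ZZ$, let $(\zeta_n^l)_{n\ge l}$ follow the recursion \eqref{eq:zeta} from $\zeta_l^l=(1,\dots,1)$. Put $t_n^l=K\vee T_n^{ij}(\zeta_n^l(i))$. By monotonicity, $\zeta_n^l\ge\zeta_n^{l+1}$ and $t_n^l\ge t_n^{l+1}$.

\smallskip\noindent\emph{Step 1: growth.}
A product of the matrices $M_k$ is positive as soon as it contains a positive block of length $r$. The last such block before time $n$ starts at a time $n-o(n)$, and the logarithms of the positive entries are integrable. Hence $n^{-1}\log M_{k,n}(i,j)\to\lambda$ for all $k,i,j$.

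Since $\zeta_{n+1}\ge\vartheta_n'(K)\,\zeta_nM_n$, every coordinate of $\zeta_n$ grows exponentially, and so does $T_n(\zeta_n(i))\ge p_n\zeta_n(i)$. Thus the two maxima, with $1$ and with $K$, are eventually inactive. For each $K'$ we eventually have $\vartheta'_n(K')\,\zeta_nM_n\le\zeta_{n+1}\le\zeta_nM_n$. This gives $n^{-1}\log\zeta_n(j)\to\lambda$.

\smallskip\noindent\emph{Step 2: all the sequences $\zeta^l$ have the same order.}
By stationarity and telescoping, for each $(i,j)$,
\[
\EE\sum_{n\ge1}\log\frac{\Phi_n(t_n^0)}{\Phi_n(t_n^1)}=\EE\sum_{l\le-1}\log\frac{\Phi_0(t_0^l)}{\Phi_0(t_0^{l+1})}\le\EE\log\frac{M_0}{p_0}<\infty .
\]
At step $n$, the ratio $\max_j\zeta_n^0(j)/\zeta_n^1(j)$ is multiplied by at most $\max_{i,j}\Phi_n(t_n^0)/\Phi_n(t_n^1)$. It is therefore bounded. By stationarity, $\zeta^l_n(j)/\zeta_n^{l'}(j)$ is almost surely bounded in $n$, for all $l,l'$.

\smallskip\noindent\emph{Step 3: the fluctuations are summable.}
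Set
\[
v_n^{ij}(t)=\frac{\Eq[(N_n^{ij}\wedge t)^2]}{t\,\Phi_n^{ij}(t)},\qquad a_n^l=\sum_{i,j}v_n^{ij}(t_n^l).
\]
We claim that $\sum_na_n^0<\infty$ almost surely. Write $\Eq[(N\wedge t)^2]=\int_0^t2y\,\Pq[N>y]\,dy$, and note that $\Phi'(y)=\Pq[N>y]$. Fubini's theorem gives
\begin{equation}\label{eq:int}
\int_1^\infty v_0(t)\frac{dt}t\le\int_0^\infty\frac{2y\,\Pq[N>y]}{(y\vee1)\,\Phi_0(y\vee1)}\,dy=1+2\log\frac{M_0}{p_0}.
\end{equation}
Also $v_0(t)\le4v_0(t')$ for $t'\in[t,2t]$. So $v_0(t)\le6\int_t^{2t}v_0(t')\,dt'/t'$.

Let $B_L$ be the event that, for all $n\ge L$, every coordinate of $\zeta_n^0$ is at least $2$ and every $T_n(\zeta^0_n(i))$ is at least $K$. By Step 1, $\PP[B_L]\to1$. Suppose that $\theta^l\xi\in B_L$ and $l'\ge l+L$. Since $T_n(2y)\ge2T_n(y)$, an induction gives $\zeta_n^l\ge2\zeta_n^{l'}$ for $n\ge l'$. If also $\theta^{l'}\xi\in B_L$ and $l'\le-L$, then $t_0^l\ge2t_0^{l'}$. Hence the intervals $[t_0^l,2t_0^l)$, for $l\le-L$ with $\theta^l\xi\in B_L$, cover each point at most $L$ times. By stationarity and \eqref{eq:int},
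\[
\EE\Big[\one_{B_L}\sum_{n\ge L}v_n(t_n^0)\Big]=\EE\sum_{l\le-L}\one_{B_L}(\theta^l\xi)\,v_0(t_0^l)\le6L\,\EE\Big[1+2\log\frac{M_0}{p_0}\Big]<\infty .
\]
This proves the claim.

\smallskip\noindent\emph{Step 4: tracking the linear recursion.}
Fix $\xi$ and $l$. Let $k$ be a time from which both maxima are inactive for $\zeta^l$. For $n\ge k$, writing $t^{ij}$ for the levels $t_n^l$, we have
\[
t^{ij}=\zeta_n^l(i)\,\Phi_n^{ij}(t^{ij}),\qquad\zeta^l_{n+1}(j)=\sum_it^{ij}.
\]
So $Q_n(j,i)=t^{ij}/\zeta_{n+1}^l(j)$ is a stochastic matrix. Put $Y_n(j)=Z_n(j)/\zeta_n^l(j)$, and let $|\cdot|$ be the maximum norm.

Say that an \emph{overflow} occurs at time $n$ if, for some $i,j$, an individual of type $i$ has more than $t^{ij}$ children of type $j$. If there is no overflow, then $Y_{n+1}=Q_nY_n+\epsilon_n$. Here $\epsilon_n(j)$ is the sum, over generation $n$, of the independent centered variables $(N^{ij}\wedge t^{ij}-\Phi_n^{ij}(t^{ij}))/\zeta^l_{n+1}(j)$. These variables are bounded by $1$ in modulus.

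Work conditionally on $\F_n$, with $|Y_n|\le R$. There are at most $Rt^{ij}/\Phi_n^{ij}(t^{ij})$ individuals of type $i$. Hence the probability of an overflow is at most $Ra_n^l$, and the variances $\sigma_j^2$ of the $\epsilon_n(j)$ sum to at most $Ra_n^l$. If $Ra_n^l\le1$, then $\Eq[\epsilon_n(j)^4]\le\sigma_j^2+3\sigma_j^4\le4\sigma_j^2$. By the Cauchy--Schwarz inequality, the second and third moments of $|\epsilon_n|$ are then at most $2Ra^l_n$.

We set $\epsilon_n$ to zero from the first time $|Y_n|>R$, and apply Lemma \ref{lem:max}. For $0<\delta\le1$, on $\{|Y_k|\le R-1\}$, we obtain
\begin{equation}\label{eq:track}
\Pq\Big[\sup_{n\ge k}|Y_n-Q_{n-1}\cdots Q_kY_k|>\delta\ \Big|\ \F_k\Big]\le5R\,\delta^{-3}\sum_{n\ge k}a_n^l ,
\end{equation}
provided that $R\sum_{n\ge k}a_n^l$ is below a constant depending only on $d$.

For every vector $y$, the sequence $Q_{n-1}\cdots Q_ky$ converges to a constant vector, whose value lies between $\min y$ and $\max y$. To see this, let $\widehat M_n(i,j)=\Phi_n^{ij}(t^{ij})$, so that $p_n\le\widehat M_n\le M_n$. Then
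\[
(Q_{n+r-1}\cdots Q_n)(j,i)=\zeta^l_n(i)\,\widehat M_{n,n+r}(i,j)/\zeta^l_{n+r}(j).
\]
By ergodicity there is $C$ such that, for infinitely many $n$, all entries of $\widehat M_{n,n+r}$ lie in $[1/C,C]$. For such $n$, every row of the product dominates $C^{-2}\zeta_n^l/\sum_i\zeta_n^l(i)$. So the oscillation contracts by the factor $1-C^{-2}$ infinitely often.

\smallskip\noindent\emph{Step 5: conclusion.}
Start the process at any time $k$ from any population, and let $l\to-\infty$. By stationarity and Steps 1 and 3, the following hold in probability, and hence almost surely along a subsequence: $\zeta_k^l\to\infty$, $\sum_{n\ge k}a_n^l\to0$, and the maxima are inactive for $\zeta^l$ from time $k$ on. By \eqref{eq:track} with $R=2$ and $\delta=1$, the ratios $Z_n(j)/\zeta_n^l(j)$ remain bounded with probability tending to $1$. By Step 2, the ratios $Y_n(j)=Z_n(j)/\zeta_n^0(j)$ are almost surely bounded.

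We now apply \eqref{eq:track} with $l=0$ and $k\to\infty$, for arbitrary $R$ and $\delta$. It shows that $Y_n$ converges almost surely to a constant vector $(W,\dots,W)$.

For large $k$, start from $\lceil\zeta_k(i)\rceil$ individuals of each type $i$. Then \eqref{eq:track} with $R=3$ and $\delta=1/2$ gives $W\ge1/2$ with positive probability. Since $W$ is additive over ancestors, $q_k(j):=\Pq_{k,j}[W>0]$ is positive for some $j$. For any $k'$, the matrix $M_{k',k}$ is positive when $k$ is large. Hence $q_{k'}(i)>0$ for all $k'$ and $i$.

By Step 2, the event $\{W>0\}$ is unchanged if $\zeta^0$ is replaced by $\zeta^l$. So $(q_k)$ is stationary, and there is $\eps>0$ such that $\min_iq_k(i)\ge\eps$ infinitely often. On survival, $\Pq_z[W>0\mid\F_k]\ge\eps$ at these times. L\'evy's zero-one law gives $W>0$. \qed

\section{Two models of structured populations}\label{s:ex}
\subsection{Age structure}
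In the Leslie model of \cite[Section 4]{Lig24}, an individual of age $x\in\ZZ_+$ has $F_x$ newborns, with mean $f_x$. Independently, it reaches age $x+1$ with probability $s_x$. These laws depend on the environment. Assume the standing hypotheses of that section, which imply \textbf{A1}--\textbf{A3}. In particular $f_x$ and $s_x$ are nonincreasing in $x$, and $\log\sup_x(s_x/f_x)$ is integrable.

By induction, $M_{1,n}\one$ is nonincreasing in the age, so $h_1(0)=1$. Thus $F_x\le Z_1(h_1)\le\|Z_1\|\le F_x+1$ under $\Pq_x$. For integers $K\ge1$, this gives
\[
1-\vartheta_0(K)\le\sup_x\frac{\Eq[F_x;F_x\ge K]}{f_x},\qquad\vartheta_0(1)\ge\inf_x\frac{\Pq[F_x\ge1]}{2(f_x+s_x)} .
\]
So \textbf{A5} holds if the supremum tends to $0$ almost surely and $\log\inf_x(\Pq[F_x\ge1]/f_x)$ is integrable. In the supercritical case, Theorems \ref{thm:SH} and \ref{thm:surv} then give the size and the age profile of the population on the whole survival event. No $L\log L$ condition is needed.

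\subsection{Dormancy, and proof of Theorem \ref{thm:cex}}
The environment is an i.i.d.\ sequence $(D_n)$ in $\ZZ_+$, with $\PP[D_0\ge t]=(1+t)^{-3/2}$ for integer $t$. There is one active type $0$, and there are dormant types $(D,i)$ with $1\le i\le D$. A \emph{burst of order $D$} is a group of $4\cdot2^{D^3}$ children of type $0$. In environment $D$, reproduction follows one of two rules.
\begin{itemize}[-]
\item \emph{Waiting rule.} An individual of type $(D',i)$ with $D'\ge D$ has one child of type $(D',i-1)$, or none if $i=1$. It may also have a burst of order $D'$.
\item \emph{Active rule.} Any other individual produces the following, independently.
\begin{itemize}
\item With probability $2^{-5D}$, a single child of type $0$.
\item For each index $j=iD+r$, with $2\le i\le D$ and $1\le r\le D$, and with probability $2^{-j}$, a litter of $n_j=2^{j+r-2D}$ children of type $(D,i)$.
\item Possibly a burst of order $D$.
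\end{itemize}
\end{itemize}
Under both rules, the mean number of dormant children is at most $1$. We choose the probability of the burst so that the mean number of children is $4$. For a burst of order $D$, this probability is at most $2^{-D^3}$. Then $m_0=4$ and $M_0(x,\{0\})\ge3$. So \textbf{A1}--\textbf{A4} hold with $\nu=\delta_0$, $c=3/4$, $c'=1$ and $\lambda=\log4$. We start from one active individual.

\smallskip\noindent\emph{Full growth has positive probability.}
We check \eqref{eq:crit} with $\rho=1$. Call $k$ \emph{heavy} if $2^{D_k^3+4}>e^k$. If $k$ is not heavy, the truncation does not affect the active rule at time $k$. Nor does it ever affect the waiting rule for the dormant types created by that rule.

At heavy times, we keep only the children of type $0$ from the active rule. Their truncated mean number is at least $2^{-5D_k}/5$. Hence the norm in \eqref{eq:crit} is at least
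\[
4^n\prod_{k<n,\ k\text{ heavy}}\frac{2^{-5D_k}}{20}.
\]
Along heavy times $D_k\to\infty$, and $\EE[D_0]<\infty$. By the law of large numbers, the product is $e^{-o(n)}$. Theorem \ref{thm:surv} applies.

\smallskip\noindent\emph{Critical times.}
Call $n$ \emph{critical} if $D=D_n$ exceeds all of $D_0,\dots,D_{n-1}$, if $D_{n+k}\le D$ for $1\le k\le D$, and if $n^{0.6}\le D\le n^{0.7}$.

There are almost surely infinitely many critical times. Indeed, by the Borel--Cantelli lemma, $\max_{k\le n}D_k\in[n^{0.6},n^{0.7}]$ for large $n$. If only finitely many strict records were critical, the number of strict records before time $n$ would eventually exceed a multiple of $n^{0.3}$. But its mean is $O(\log n)$, so Fatou's lemma excludes this.

\smallskip\noindent\emph{Fluctuations after a critical time.}
Let $n$ be a large critical time, and condition on $\F_n$. Every individual of generation $n$ follows the active rule. Put $y=\|Z_n\|$ and $j=\lfloor\log_2y\rfloor$. On $\G$ we have $j\sim2n$, so $2D<j\le D^2+D$ for large $n$. Assume these bounds, and write $j=iD+r$ as above. We consider generation $n+i$.

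The number of litters of index $j$ is binomial, with mean in $[1,2)$. With probability bounded away from $0$, there are at least $32$ of them. In that case $\|Z_{n+i}\|\ge32n_j$.

On the other hand, with probability at least $e^{-8}$, there is no litter of index $j$ or more. Let $U$ count the children in litters of index $iD+r'$ with $r'<r$, together with the descendants at time $n+i$ of the single children of type $0$. The variable $U$ is independent of the previous event, and
\[
\Eq[U\mid\F_n]\le y\,2^{r-2D}+y\,2^{-5D}4^{D}\le4n_j .
\]
Children of type $(D,i')$ with $i'<i$ leave no descendants at time $n+i$, except through bursts. The expected number of bursts from generation $n$, and from its dormant lines up to time $n+i$, is at most $y(D+1)2^{-D^3}=o(1)$. By Markov's inequality, $\|Z_{n+i}\|\le8n_j$ with probability at least $e^{-8}/2-o(1)$.

Comparing the two events, we find $c_1>0$ such that, for every $\F_n$-measurable $t>0$,
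\[
\Pq\big[\,\|Z_{n+i}\|/t\notin(\tfrac12,2)\ \big|\ \F_n\big]\ge c_1 .
\]
Take $t=C_{n+i}\|Z_n\|/C_n$. Let $n$ run through a sequence of critical times for which the intervals $[n,n+D_n]$ are disjoint. By the conditional Borel--Cantelli lemma, almost surely on $\G$, the quotient of $\|Z_{n+i}\|/C_{n+i}$ by $\|Z_n\|/C_n$ lies outside $(\frac12,2)$ infinitely often. So $\|Z_n\|/C_n$ has no limit in $(0,\infty)$. \qed

\section{Appendix}
The following maximal inequality requires no rate of contraction. Its proof uses the classical bisection method; see \cite{Bil99}.

\begin{lem}\label{lem:max}
Let $(Q_n)_{n\ge k}$ be deterministic stochastic $d\times d$ matrices, and let $|\cdot|$ be the maximum norm. Let $\epsilon_n$ be $\F_{n+1}$-measurable vectors which, given $\F_n$, are centered. Suppose that the conditional second and third moments of $|\epsilon_n|$ are at most a deterministic number $a_n$. Put $U_k=0$ and $U_{n+1}=Q_nU_n+\epsilon_n$. There is $v_0>0$, depending only on $d$, such that if $v=\sum_{n\ge k}a_n\le v_0$, then
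\[
\Eq\Big[\sup_n|U_n|^3\ \Big|\ \F_k\Big]\le2v .
\]
\end{lem}
\begin{proof}
For a finite interval $I$ of indices, run the recursion over $I$ starting from $0$. Let $U_I$ be its final value and $S_I$ its maximal norm, and put $v(I)=\sum_{n\in I}a_n$. Expectations relative to $I$ are conditional on the past of $I$. By orthogonality in each coordinate, $\Eq[|U_I|^2]\le d\,v(I)$.

If $J$ immediately follows $I$, then $S_{I\cup J}\le\max(S_I,|U_I|+S_J)$. Hence
\[
S_{I\cup J}^3\le S_I^3+S_J^3+3|U_I|^2S_J+3|U_I|S_J^2 .
\]
Suppose that $v(I)\le v\le1$ and $\Eq[S_J^3]\le2v$. Conditioning on the past of $J$ and using Jensen's inequality, we see that the last two terms have total mean at most $9d\,v^{7/6}$.

Let $C=18d/(1-2^{-1/6})$ and $v_0=C^{-6}$. We show, by induction on the length of $I$, that $\Eq[S_I^3]\le v(1+Cv^{1/6})$ whenever $v=v(I)\le v_0$. Split $I$ into an interval $I_1$, a single index and an interval $I_2$, with $v(I_1)\le v/2$ and $v(I_2)\le v/2$. The intervals $I_1$ and $I_2$ may be empty. Two applications of the previous bound give
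\[
\Eq[S_I^3]\le v\big(1+C(v/2)^{1/6}\big)+18d\,v^{7/6}=v(1+Cv^{1/6})\le2v .
\]
Monotone convergence completes the proof.
\end{proof}

\end{document}
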